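\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title[Sprays on Hopf manifolds and non-K\"ahler surfaces]{Dominating sprays on Hopf manifolds and non-K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projective manifold carries a dominating spray in the sense of Gromov exactly when it is Oka. For other compact manifolds the two properties can differ. We construct a dominating spray on every Hopf manifold, linear or not, in every dimension. We then show that a non-K\"ahler compact complex surface has a dominating spray, or a dominating family of sprays, if and only if it is a Hopf surface or a Kodaira surface.
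\end{abstract}

\maketitle

\section{Motivation}

A dominating spray on a complex manifold $X$ is a holomorphic substitute for the exponential map, defined on the whole of some vector bundle over $X$. Gromov \cite{gr} proved that its existence implies the Oka principle for maps into $X$, and he asked about the converse. The converse holds for Stein manifolds \cite{gr} and, by a theorem of Forstneri\v c and L\'arusson \cite{fl25}, for projective manifolds. Problem 1.2 of \cite{fl25} concerns the remaining compact manifolds. There the picture changes: Kusakabe and Matsumura \cite{km} have recently found obstructions to dominating sprays, for instance on certain Kummer surfaces. So deciding which non-projective manifolds have a dominating spray is a problem of its own. We solve it for non-K\"ahler surfaces, whose Oka properties were studied in \cite{fl14}.

A second source of interest is the behaviour under coverings. The Oka property descends to unramified quotients, which is why all Hopf manifolds are Oka \cite{fo17}. This argument produces no spray. If the covering group acts linearly on $\C^n\setminus\{0\}$, the spray $(z,A)\mapsto e^Az$ is equivariant and descends. In the presence of resonances, however, the group need not be linearisable, and its Zariski closure need not be reductive. To our knowledge no dominating spray was known in the non-linear case, even for surfaces.

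Finally, the question is one about vector bundles. The bundle carrying a spray may have any rank and need not be filtrable, so a proof of non-existence has to handle all bundles on $X$ at once. This is possible because the Taylor coefficients of a spray can hardly vary along the fibres of the algebraic reduction.

\section{Results}

We call a manifold \emph{Gromov elliptic} if it has a dominating spray. Hopf and Kodaira surfaces are understood to be minimal, and they may be primary or secondary. The existence result holds in all dimensions.

\begin{thm}\label{hopf}
Every Hopf manifold $X$ is Gromov elliptic. It has a dominating spray defined on $\End(T_X)\otimes\mathcal S$ for some flat vector bundle $\mathcal S$.
\end{thm}

For surfaces we obtain the complete answer (cf.\ Propositions \ref{easy}, \ref{blow0}, \ref{blow1} and Corollary \ref{enoki}).

\begin{thm}\label{main}
For a non-K\"ahler compact complex surface $X$ the following are equivalent:
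\begin{enumerate}
\item $X$ is Gromov elliptic.
\item $X$ is subelliptic.
\item $X$ is a Hopf surface or a Kodaira surface.
\end{enumerate}
More precisely, $X$ belongs to one line of this table:

\medskip
\noindent{\small\upshape
\begin{tabular}{|c|l|l|l|}
\hline
\textbf{no.}&\textbf{minimal model}&\textbf{blown up}&\textbf{sprays}\\
\hline
1&Hopf&no&a dominating one exists\\
\hline
2&Kodaira&no&a dominating one exists\\
\hline
3&Hopf or Kodaira&yes&all are tangent to the\\
&&&exceptional curves\\
\hline
4&Enoki&either&all are tangent to the\\
&&&preimage of the cycle\\
\hline
5&Inoue, Inoue--Hirzebruch,&either&$X$ is not Oka\\
&intermediate, or $\kappa=1$&&\\
\hline
\end{tabular}}
\end{thm}

Lines 2 and 5 follow at once from known results, so the work lies in lines 1, 3 and 4. Enoki surfaces are Oka by \cite{fl14}. Thus line 4 provides minimal Oka surfaces of class VII, with any $b_2>0$, which are not subelliptic.

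That the table is exhaustive relies on the Global Spherical Shell theorem, proved in the recent preprint \cite{gss}: every minimal class VII surface with $b_2>0$ is a Kato surface. This is the only use we make of it. Theorem \ref{hopf} and the assertions in the five lines are independent of it.

The Oka property is not closed in families of class VII surfaces \cite{fl14}. In contrast, the existence of a dominating spray is decided by topology.

\begin{cor}
A non-K\"ahler compact complex surface is Gromov elliptic if and only if its Euler number is zero and its fundamental group is virtually nilpotent.
\end{cor}

Indeed, Euler number zero leaves only the minimal surfaces of Hopf, Kodaira or Inoue type and those with $\kappa=1$. In the first two cases the fundamental group is virtually nilpotent, and in the last two it has exponential growth.

\section{Introduction}

All manifolds are connected, and $a(X)$ denotes the algebraic dimension.

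\begin{defn}
A \emph{spray} on $X$ consists of a holomorphic vector bundle $\pi:E\to X$ and a holomorphic map $s:E\to X$ with $s(0_x)=x$ for all $x$. Differentiating along the fibres at the zero section gives a homomorphism $Ds:E\to T_X$. The spray is \emph{dominating} if $Ds$ is surjective. The manifold is \emph{subelliptic} if there are finitely many sprays $s_i$ such that the images of the $Ds_i$ span $T_X$ at every point.
\end{defn}

Subelliptic manifolds are Oka \cite{fo02}. The maps $e\mapsto s(\tau e)$, $0\le\tau\le1$, form a homotopy from $\pi$ to $s$. Hence a spray lifts to every covering of $X$, and the lift commutes with the deck transformations. Conversely, a spray on a Galois covering descends if the deck group acts on its bundle by vector bundle automorphisms and the spray is equivariant.

We say that $s$ is \emph{tangent} to a reduced hypersurface $D$ if $Ds(E_y)\subset T_yD$ at every smooth point $y$ of $D$. If all sprays are tangent to a fixed $D\neq\emptyset$, then $X$ is not subelliptic. Tangency will always be obtained in the following way.

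\begin{lemma}\label{tangent}
If $s(E_x)\cap D=\emptyset$ for all $x$ in a dense subset of $X$, then $s$ is tangent to $D$.
\end{lemma}

\begin{proof}
Otherwise there are a smooth point $y\in D$, a reduced local equation $f$ of $D$ and a local section $e$ of $E$ such that $(x,\lambda)\mapsto f(s(\lambda e(x)))$ has non-zero $\lambda$-derivative at $(y,0)$. By the implicit function theorem $s(E_x)$ meets $D$ for all $x$ near $y$.
\end{proof}

We recall the classification \cite{bhpv,ko}. The minimal model of a non-K\"ahler surface is of class VII, a Kodaira surface, or an elliptic fibration with $\kappa=1$. A class VII surface with $b_2=0$ is a Hopf or an Inoue surface (Bogomolov's theorem, see \cite{te}). A minimal one with $b_2>0$ is a Kato surface \cite{gss}, and therefore an Enoki, an intermediate or an Inoue--Hirzebruch surface \cite{dl}. Parabolic Inoue surfaces are counted among the Enoki surfaces. Two lines of the table can be settled immediately.

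\begin{prop}\label{easy}
Kodaira surfaces are Gromov elliptic. The surfaces in line 5 are not Oka.
\end{prop}

\begin{proof}
A Kodaira surface is the quotient of $\C^2$ by a group of affine transformations \cite{ko,su}. The dominating spray $(z,v)\mapsto z+v$ on the tangent bundle of $\C^2$ is equivariant for all affine maps.

On each surface in line 5 the universal covering carries a non-constant negative plurisubharmonic function. For the class VII surfaces, minimal or not, this is \cite[Theorem 4]{fl14}. If $\kappa=1$, the only singular fibres of the minimal model are multiples of smooth ones, and $\chi(\mathcal O)=0$ \cite{br}. The canonical bundle formula then shows that the base orbifold is hyperbolic, so the universal covering maps onto the disc. On the other hand, a covering of an Oka manifold is Oka, so any two of its points lie on an entire curve. Negative plurisubharmonic functions on it are therefore constant.
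\end{proof}

\section{Dominating sprays on Hopf manifolds}

A \emph{contraction} is an automorphism of $\C^n$ fixing $0$ whose iterates tend to $0$ uniformly on compact sets. A \emph{Hopf manifold} is a quotient $(\C^n\setminus\{0\})/\Gamma$, $n\ge2$, where $\Gamma$ acts freely and properly discontinuously and a contraction generates a subgroup of finite index (cf.\ \cite{ko,ha}). By Hartogs' theorem the elements of $\Gamma$ extend to automorphisms of $\C^n$ fixing $0$.

Fix a decomposition $\C^n=W_1\oplus\dots\oplus W_k$ and real weights $0<w_1<\dots<w_k$. Let $\Lambda$ be the linear map which is multiplication by $w_j$ on $W_j$. Let $G$ be the group of all automorphisms of $\C^n$ commuting with $e^{\tau\Lambda}$ for every real $\tau$. It acts on the tangent bundle $T=\C^n\times\C^n$. We will deduce Theorem \ref{hopf} from the following statement.

\begin{thm}\label{equiv}
There are a finite-dimensional representation $S$ of $G$ and a $G$-equivariant dominating spray on $\C^n\setminus\{0\}$ defined on $\End(T)\otimes S$.
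\end{thm}

Comparison of Taylor series shows that the components of $g\in G$ are weighted homogeneous polynomials,
\begin{equation}\label{tri}
g(z)_j=g_jz_j+p_j(z_1,\dots,z_{j-1}),\qquad g_j\in\GL(W_j),
\end{equation}
of ordinary degree at most $w_k/w_1$. The Jacobian $J_g(z)$ is block lower triangular with diagonal blocks $g_j$. Differentiating the commutation relation gives
\begin{equation}\label{euler}
J_g(z)\Lambda z=\Lambda g(z).
\end{equation}

By a \emph{$G$-bundle} we mean a trivial vector bundle over $\C^n$ with a lift of the action of $G$ which is linear on the fibres and is given by polynomial maps of degree bounded independently of $g$. An \emph{augmented representation} $(S,\eps,o)$ is a finite-dimensional representation $S$ of $G$ with an invariant linear form $\eps$ and a vector $o$ such that $\eps(o)=1$. The vector $o$ need not be invariant. For a $G$-bundle $E$ we also write $\eps$ for the induced map $E\otimes S\to E$.

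The next lemma replaces averaging over $G$. It trivialises a cocycle at the price of enlarging the bundle. (Enlarging the spray bundle is also a feature of the algebraic theory, see \cite{gr,kz}.)

\begin{lemma}\label{aver}
Let $E,F$ be $G$-bundles, and suppose that $G$ acts on $E\oplus F$ by
$$g\cdot(e,c)=(ge,\;gc+b_g(e)),$$
where the $b_g:E\to F$ are polynomial maps of bounded degree which cover $g$ and vanish on the zero section. Then there are an augmented representation $(S,\eps,o)$ and a fibre preserving polynomial map $c:E\otimes S\to F$ such that
$$c(g\hat e)=g\,c(\hat e)+b_g(\eps\hat e),\qquad c(e\otimes o)=0$$
for all $g\in G$, $\hat e\in E\otimes S$ and $e\in E$.
\end{lemma}

\begin{proof}
The group acts linearly on the space $\mathcal P$ of fibre preserving polynomial maps $E\to F$ by $(g\sigma)(e)=g\,\sigma(g^{-1}e)$. Put $\sigma_g(e):=b_g(g^{-1}e)$. The identity $b_{gh}(e)=g\,b_h(e)+b_g(he)$ becomes $\sigma_{gh}=g\sigma_h+\sigma_g$. Hence
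$$g(\sigma,\lambda):=(g\sigma+\lambda\sigma_g,\lambda)$$
defines a linear action on $\mathcal P\oplus\C$. Let $S$ be the span of the orbit of $o:=(0,1)$, and let $\eps(\sigma,\lambda):=\lambda$. The space $S$ has finite dimension because the $\sigma_g$ have bounded degree.

For $\hat e=\sum_ie_i\otimes(\sigma_i,\lambda_i)$ put $e:=\eps\hat e=\sum_i\lambda_ie_i$ and
$$c(\hat e):=\sum_i\int_0^1\sigma_i'(\tau e)[e_i]\,d\tau ,$$
where the prime denotes the derivative along the fibre. For fixed $e$ each summand is bilinear in $e_i$ and $(\sigma_i,\lambda_i)$, so $c$ is well defined. It is polynomial and $c(e\otimes o)=0$. Since $g$ is linear on the fibres,
\begin{align*}
c(g\hat e)&=\sum_i\int_0^1(g\sigma_i+\lambda_i\sigma_g)'(\tau ge)[ge_i]\,d\tau\\
&=g\,c(\hat e)+\int_0^1\sigma_g'(\tau ge)[ge]\,d\tau .
\end{align*}
As $\sigma_g$ vanishes on the zero section, the last integral is $\sigma_g(ge)=b_g(e)$.
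\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
We start from the non-equivariant spray $\Lambda^{-1}e^A\Lambda z$ and insert a unitriangular matrix $C$ to make it equivariant. Such a matrix is always invertible, so the corrected spray will still avoid the origin.

Let $W^j:=W_1\oplus\dots\oplus W_j$, and denote the projection of $v\in\C^n$ to $W^j$ by $v^j$. By (\ref{tri}) the group $G$ acts on $W^j$, with Jacobian
$$J^j_g=\begin{pmatrix}J^{j-1}_g&0\\ dp_j&g_j\end{pmatrix}.$$
This matrix depends only on the first $j-1$ components of its argument.

\emph{Claim.} For each $j=1,\dots,k$ there are an augmented representation $(S,\eps,o)$ and a polynomial map $C$ from $T\otimes S$ to the block lower unitriangular endomorphisms of $W^j$ with the following property. For $e\in T_z\otimes S$ put
$$t(e):=\Lambda z+\eps e\in\C^n,\qquad y(e):=\Lambda^{-1}C(e)\,t(e)^j\in W^j.$$
Then, for all $g\in G$ and $u\in T$,
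\begin{equation}\label{claim}
C(ge)=J^j_g(y(e))\,C(e)\,J^j_g(z)^{-1},\qquad C(u\otimes o)=I.
\end{equation}

We first note a consequence of (\ref{claim}). By (\ref{euler}) we have $t(ge)=J_g(z)t(e)$, and therefore
\begin{equation}\label{yeq}
y(ge)=\Lambda^{-1}J^j_g(y(e))\,\Lambda y(e)=g(y(e)).
\end{equation}

For $j=1$ take $S=\C$ and $C=I$. Suppose that $S,C,y$ have been found for $j-1$, and put $E:=T\otimes S$. For $e\in E_z$ and $c\in\Hom(W^{j-1},W_j)$ define $g\cdot(e,c)=(ge,\tilde c)$ by
\begin{equation}\label{step}
\begin{pmatrix}C(ge)&0\\ \tilde c&I\end{pmatrix}
=J^j_g(y(e))\begin{pmatrix}C(e)&0\\ c&I\end{pmatrix}J^j_g(z)^{-1}.
\end{equation}
The right hand side makes sense because $J^j_g$ needs only an argument in $W^{j-1}$. It has the form shown on the left by the induction hypothesis. The chain rule and (\ref{yeq}) show that this defines an action of $G$. Multiplying out,
$$\tilde c=g_j\,c\,J^{j-1}_g(z)^{-1}+\bigl(dp_j(y(e))\,C(e)-dp_j(z)\bigr)J^{j-1}_g(z)^{-1}.$$
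The first summand makes $F:=\C^n\times\Hom(W^{j-1},W_j)$ a $G$-bundle. Call the second one $b_g(e)$. It is polynomial of bounded degree. For $e=0_z$ we have $C(e)=I$ and $y(e)=z^{j-1}$, so $b_g$ vanishes on the zero section.

Lemma \ref{aver} now provides $(S',\eps',o')$ and $c:E\otimes S'\to F$. We pass to the augmented representation $(S\otimes S',\eps\otimes\eps',o\otimes o')$ and the map
$$\hat e\longmapsto\begin{pmatrix}C(\eps'\hat e)&0\\ c(\hat e)&I\end{pmatrix}.$$
The first $j-1$ components of the new $y(\hat e)$ form the old $y(\eps'\hat e)$. So (\ref{step}) and the two identities of Lemma \ref{aver} give (\ref{claim}) for $j$. This proves the claim.

Take the data for $j=k$. For $z\ne0$ and $\hat A\in\End(T_z)\otimes S$ put
$$A:=\eps\hat A,\qquad \psi(A):=\sum_{i\ge0}\frac{A^i}{(i+1)!},\qquad e(\hat A):=(\psi(A)\otimes\mathrm{id}_S)(\hat A\Lambda z).$$
Here $\hat A\Lambda z$ and $e(\hat A)$ lie in $T_z\otimes S$. The vector field $\Lambda z$ is invariant by (\ref{euler}), so $\hat A\mapsto e(\hat A)$ is holomorphic and equivariant. Moreover $\eps e(\hat A)=(\exp A-I)\Lambda z$. We define
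$$s(\hat A):=y(e(\hat A))=\Lambda^{-1}\,C(e(\hat A))\,\exp(A)\,\Lambda z .$$
All four matrices are invertible, so $s$ takes values in $\C^n\setminus\{0\}$. It is equivariant by (\ref{yeq}). Finally, the second identity in (\ref{claim}) gives
$$s(A\otimes o)=\Lambda^{-1}\exp(A)\,\Lambda z .$$
Hence $s(0_z)=z$, and the image of $Ds$ at $z$ contains all vectors $\Lambda^{-1}A\Lambda z$. Since $z\ne0$, these fill $\C^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
By Theorem \ref{equiv} it is enough to conjugate $\Gamma$ into a group $G$ as above. A suitable power $\varphi$ of the given contraction generates a normal subgroup of $\Gamma$. It is central, because a contraction is not conjugate to its inverse.

By the Poincar\'e--Dulac theorem (see \cite{re,ha}) there are global coordinates in which $\varphi$ commutes with the semisimple part $\delta=\diag(\alpha_1,\dots,\alpha_n)$ of $d\varphi_0$. Here $0<|\alpha_i|<1$. On each space $\mathcal O_{\C^n,0}/\mathfrak m^l$ the operator induced by $\delta$ is semisimple and the one induced by $\delta^{-1}\varphi$ is unipotent. So these two form the Jordan decomposition of the operator induced by $\varphi$. Every $g\in\Gamma$ commutes with $\varphi$, and hence with $\delta$. Thus the $i$-th coordinate of $g$ contains only monomials $z^m$ with $\alpha^m=\alpha_i$. Taking absolute values, we see that $g\in G$ for the weights $-\log|\alpha_i|$.
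\end{proof}

\begin{ex}
Consider the non-linear Hopf surface defined by $\varphi(z)=(\alpha z_1,\alpha^mz_2+z_1^m)$, $m\ge2$. We may take $\Lambda=\diag(1,m)$, and then $S$ has dimension $2$. An element of $\End(T_z)\otimes S$ is a pair of matrices $(A,B)$, and $\varphi$ acts by
$$(A,B)\longmapsto\bigl(JAJ^{-1},\;J(B+m\alpha^{-m}A)J^{-1}\bigr),\qquad J=J_\varphi(z).$$
With $t=\exp(A)\Lambda z$ and $u=\psi(A)B\Lambda z$ the spray is
$$s(z,A,B)=\Bigl(t_1,\ \frac1m\Bigl(t_2+t_1u_1\,\frac{t_1^{m-1}-z_1^{m-1}}{t_1-z_1}\Bigr)\Bigr).$$
\end{ex}

\section{Sprays on class VII surfaces with $a(X)=0$}

In the absence of meromorphic functions, a tensor has constant type on a Zariski open set. This use of Rosenlicht's theorem is familiar from the theory of holomorphic geometric structures \cite{du}. We need it for all Taylor coefficients of a map at the same time.

\begin{lemma}\label{const}
Let $X$ be a compact complex manifold with $a(X)=0$, let $E$ be a vector bundle of rank $r$ and $D\subset X$ a hypersurface. Let $h:E|_{X\setminus D}\to\C^N$ be holomorphic. Assume that its homogeneous parts along the fibres extend to meromorphic sections $h_d$ of $\Sym^dE^\vee\otimes\C^N$ on $X$.

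Then there are a dense Zariski open set $U\subset X$ disjoint from $D$, an algebraic subgroup $H\subset\GL_r(\C)$, a holomorphic principal $H$-bundle $Q\to U$ of frames $f:\C^r\to E_x$, and an entire map $h^0$ such that $h\circ f=h^0$ for all $f\in Q$.
\end{lemma}

\begin{proof}
For each $m$ consider the equivariant map $\Phi_m(f):=(h_d\circ f)_{d\le m}$ from the frame bundle over $X\setminus D$ to a finite-dimensional representation of $\GL_r(\C)$. The Zariski closure $Z_m$ of its image is irreducible and invariant. An invariant rational function on $Z_m$ pulls back to an invariant meromorphic function on the frame bundle over all of $X$. This function descends to $X$, so it is constant. By Rosenlicht's theorem \cite{ro}, invariant rational functions separate the general orbits. Hence $Z_m$ contains a dense open orbit $O_m$.

Let $U_m$ be the set of points of $X\setminus D$ whose frames are mapped to $O_m$. Locally, $X\setminus U_m$ is the union of $D$ and the common zeros of finitely many meromorphic functions with poles in $D$. So it is a proper analytic subset of $X$. Choose a frame $f_0$ over a point of $\bigcap_mU_m$ and put $h^0:=h\circ f_0$.

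The stabilisers of the points $\Phi_m(f_0)$ form a decreasing sequence of algebraic groups. They are therefore equal to one group $H$ for all $m\ge m_0$. Put $U:=U_{m_0}$ and $Q:=\Phi_{m_0}^{-1}(\Phi_{m_0}(f_0))$. Since $O_{m_0}$ is a homogeneous space with stabiliser $H$, this is a holomorphic principal $H$-bundle over $U$.

Let $m\ge m_0$ and $x\in U\cap U_m$. The frames $f$ at $x$ with $\Phi_m(f)=\Phi_m(f_0)$ form an $H$-orbit contained in $Q_x$, so they are all of $Q_x$. By continuity $\Phi_m$ is constant on $Q$. This holds for all $m$, whence $h\circ f=h^0$.
\end{proof}

The first application is a statement of Lefschetz type for divisors which are moved by a spray.

\begin{prop}\label{lef}
Let $X$ be a compact complex manifold with $a(X)=0$, and let $D$ be the zero set of a non-zero section of a flat line bundle. Suppose that some spray is not tangent to $D$. Then there are a connected complex manifold $Y$ and a holomorphic map $Y\to D$ such that the image of $\pi_1(Y)$ has finite index in $\pi_1(X)$.
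\end{prop}

\begin{proof}
Let $s:E\to X$ be the spray and $\theta\in H^0(X,L)$ the section. Parallel transport along the paths $\tau\mapsto s(\tau e)$ identifies the flat bundles $s^*L$ and $\pi^*L$. So $s^*\theta$ has homogeneous parts in $H^0(X,\Sym^dE^\vee\otimes L)$, and Lemma \ref{const} applies to $h:=s^*\theta/\pi^*\theta$.

By Lemma \ref{tangent} there is $x\in U$ such that $s(E_x)$ meets $D$. Thus $h^0$ has a zero $v_0\in\C^r$. Let $Y$ be a connected component of $Q$. The holomorphic map
$$Y\longrightarrow X,\qquad f\longmapsto s(f(v_0)),$$
takes values in $D$ and is homotopic in $X$ to the projection $Y\to U\subset X$. The algebraic group $H$ has finitely many components, so the image of $\pi_1(Y)$ has finite index in $\pi_1(U)$. Finally, $\pi_1(U)\to\pi_1(X)$ is surjective.
\end{proof}

An Enoki surface has algebraic dimension zero and contains a cycle $R$ of rational curves with $R^2=0$ \cite{en}.

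\begin{cor}\label{enoki}
Let $\beta:X\to X_0$ be a finite, possibly empty, sequence of blowups of an Enoki surface. Every spray on $X$ is tangent to $\beta^{-1}(R)$.
\end{cor}

\begin{proof}
The intersection form of $X_0$ is negative definite, so $\mathcal O(R)$ has trivial real Chern class. On a class VII surface such a line bundle is flat \cite{ko}. If the assertion fails, Proposition \ref{lef} yields a holomorphic map $Y\to R$ such that the image of $\pi_1(Y)$ has finite index in $\pi_1(X_0)$.

As $Y$ is a connected manifold, this map is constant or lifts to the normalisation $\mathbb P^1$ of a component of $R$. In both cases it is trivial on $\pi_1(Y)$. So $\pi_1(X_0)$ is finite, which contradicts $b_1(X_0)=1$.
\end{proof}

An exceptional curve is not cut out by a section of a flat bundle, and we treat it by counting dimensions. This argument and its counterpart in the next section are related to those of \cite{km}, where the homogeneous parts of a spray are also controlled through meromorphic functions.

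\begin{prop}\label{blow0}
Let $\beta:X\to X_0$ be a sequence of blowups of a Hopf surface with $a(X_0)=0$. Every spray on $X$ is tangent to the exceptional locus of $\beta$.
\end{prop}

\begin{proof}
Sprays lift to finite coverings, so we may assume $X_0=(\C^2\setminus\{0\})/\langle\varphi\rangle$. By Kodaira's normal form \cite{ko}, $\varphi$ lies in one of the abelian groups
$$\A=\{z\mapsto(a_1z_1,a_2z_2)\},\qquad \A=\{z\mapsto(az_1,a^mz_2+\mu z_1^m)\}.$$
The group $\A$ acts simply transitively on $O=\{z_1z_2\ne0\}$ or $O=\{z_1\ne0\}$, respectively. Its other orbits in $\C^2\setminus\{0\}$ have dimension one. Fix $z_*\in O$, and for $z\in O$ let $\gamma_z\in\A$ be the element with $\gamma_z(z_*)=z$. Then $\gamma_{\varphi(z)}=\varphi\gamma_z$.

Let $s:E\to X$ be a spray of rank $r$. Lift it to $\tilde s:\tilde E\to\tilde X$ on the universal covering, and lift $\beta$ to $\tilde\beta:\tilde X\to\C^2\setminus\{0\}$. For $e\in\tilde E_x$ with $z=\tilde\beta(x)\in O$ put
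$$h(e):=\gamma_z^{-1}\bigl(\tilde\beta\tilde s(e)\bigr)\in\C^2 .$$
This map is invariant under the deck group, so it descends to $E$ over the complement of a curve in $X$. The map $\gamma_z^{-1}$ is polynomial with coefficients rational in $z$. Hence the homogeneous parts of $h$ are meromorphic on $X$, and Lemma \ref{const} applies.

Near a point of $U$ outside the exceptional locus we use $z$ as a coordinate and trivialise $E$ by a section of $Q$. Then
$$\tilde\beta\tilde s(z,v)=\gamma_z(h^0(v)),\qquad v\in\C^r,\qquad h^0(0)=z_* .$$
Let $p\in\C^2\setminus\{0\}$ be a point such that $\tilde\beta^{-1}(p)$ is a curve, and consider
$$Z:=\{(z,v):\gamma_z(h^0(v))=p\}.$$
If $p\in O$, there is at most one $z$ for each $v$. If $p\notin O$, then $v$ is confined to the proper analytic subset $(h^0)^{-1}(\C^2\setminus O)$ of $\C^r$. For each such $v$ the element $\gamma_z$ is confined to a coset of the one-dimensional stabiliser of $p$. In either case $\dim Z\le r$, so $Z$ has codimension at least $2$.

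But $Z$ is the preimage under $\tilde s$ of the curve $\tilde\beta^{-1}(p)$, so it is locally the zero set of one holomorphic function. Therefore $Z$ is empty, and Lemma \ref{tangent} gives the assertion.
\end{proof}

\section{Sprays on non-K\"ahler surfaces with $a(X)=1$}

It remains to treat a sequence of blowups $\beta:X\to X_0$, where $X_0$ is a Kodaira surface or a Hopf surface with $a(X_0)=1$.

\begin{prop}\label{blow1}
Every spray on such a surface $X$ is tangent to the exceptional locus of $\beta$.
\end{prop}

Passing to a finite covering, we assume that $X_0$ is primary. Then an elliptic curve $\A=\C/(\Z+\omega\Z)$ acts effectively on $X_0$ with finite stabilisers. A primary Kodaira surface is indeed a principal elliptic bundle. A primary Hopf surface with $a(X_0)=1$ is defined by $\varphi=\diag(\alpha_1,\alpha_2)$ with $\alpha_1^k=\alpha_2^l$ for some $k,l>0$ \cite{ko}. The identity component of the group of diagonal matrices satisfying this relation is a copy of $\C^*$ containing a power of $\varphi$, and $\A$ is its image in the automorphism group of $X_0$.

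Call an orbit \emph{general} if it is free and $\beta$ is an isomorphism over a neighbourhood of it. We regard general orbits as curves in $X$. Their union is dense.

The role of Lemma \ref{const} is now played by the inequality of B\u anic\u a and Le Potier \cite{bl}. It states that every holomorphic vector bundle $E$ of rank $r$ on a non-algebraic compact surface satisfies
$$\Delta(E):=\frac1r\Bigl(c_2(E)-\frac{r-1}{2r}c_1(E)^2\Bigr)\ge0 .$$
We combine it with elementary modifications, as is done for rank $2$ in \cite{bm} and \cite[Section 6]{ku}.

\begin{lemma}\label{jump}
The restriction of a vector bundle $E$ on $X$ to a general orbit has degree zero. It is semistable for all but finitely many general orbits.
\end{lemma}

\begin{proof}
A general orbit $F$ has $F^2=0$. The intersection form on the N\'eron--Severi group of $X$ is negative semidefinite, so $F$ is orthogonal to that whole group. In particular $\deg E|_F=0$.

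If $E|_F$ is unstable, it has a quotient bundle $V$ of negative degree. The kernel $E'$ of $E\to V$ is a vector bundle which agrees with $E$ outside $F$. It satisfies $c_1(E')^2=c_1(E)^2$ and $c_2(E')=c_2(E)+\deg V$, so $\Delta(E')\le\Delta(E)-1/r$. This can be repeated along distinct orbits. Hence there are at most $r\Delta(E)$ general orbits on which $E$ is unstable.
\end{proof}

\begin{lemma}\label{flat}
Let $V$ be a semistable bundle of degree zero and rank $r$ on $\A$. Its pullback to $\C$ has a trivialisation $\C\times\C^r$, with coordinates $(\zeta,v)$, such that every holomorphic map $h$ from $V$ to a complex manifold which is constant on the zero section is independent of $\zeta$.
\end{lemma}

\begin{proof}
By \cite{at}, $V$ is a direct sum of tensor products of a line bundle of degree zero and an indecomposable unipotent bundle. We represent the first factor by a unitary character of $\Z+\omega\Z$. We represent the second by sending $1$ to the identity and $\omega$ to a unipotent Jordan block. This presents $V$ as a quotient of $\C\times\C^r$ by a representation $\varrho$ with $\|\varrho(\gamma)\|\le \mathrm{const}\cdot(1+|\operatorname{Im}\gamma|)^r$.

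The map $h$ sends a neighbourhood of the zero section into one chart. Let $f$ be a homogeneous part of one of its coordinates. Then $f$ is holomorphic on $\C\times\C^r$ and $f(\zeta+\gamma,\varrho(\gamma)v)=f(\zeta,v)$. For fixed $v$ the entire function $f(\cdot,v)$ is therefore bounded by a polynomial in $|\operatorname{Im}\zeta|$. So it is a polynomial which is bounded on the real axis, hence a constant. The identity theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blow1}]
Let $s:E\to X$ be a spray of rank $r$. Let $F=\A\cdot x_0$ be a general orbit on which $E$ is semistable, and identify it with $\A$. The formula
$$h(e):=(-\zeta)\cdot\beta(s(e)),\qquad e\in E_{\zeta\cdot x_0},\quad\zeta\in\A,$$
defines a holomorphic map $E|_F\to X_0$ which equals $x_0$ on the zero section. In the coordinates of Lemma \ref{flat} we obtain
$$\beta s(\zeta,v)=\zeta\cdot h^0(v),\qquad h^0(0)=x_0 .$$

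Let $p\in X_0$ be a point such that $\beta^{-1}(p)$ is a curve, and let $Z\subset\C\times\C^r$ be the set where $\beta s=p$. On $Z$ the vector $v$ lies in $(h^0)^{-1}(\A\cdot p)$. This is a proper analytic subset of $\C^r$, since $x_0\notin\A\cdot p$. For each $v$ the possible values of $\zeta$ form a discrete set, since the stabiliser of $p$ is finite. So $Z$ has codimension at least $2$. Being the preimage of a curve in $X$, it is empty.

Thus $s(E_x)$ misses the exceptional locus for all $x\in F$. By Lemma \ref{jump} such points $x$ are dense in $X$, and Lemma \ref{tangent} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the classification recalled in Section 3, the table lists all non-K\"ahler surfaces. Line 1 is Theorem \ref{hopf}, and lines 2 and 5 are Proposition \ref{easy}. Line 3 consists of Propositions \ref{blow0} and \ref{blow1}, and line 4 is Corollary \ref{enoki}. Lines 1 and 2 show that (3) implies (1), and (1) implies (2) by definition. No surface in lines 3, 4 or 5 is subelliptic, so (2) implies (3).
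\end{proof}

\end{document}
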